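\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\TT}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\hmu}{\hat\mu}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Mean Index Conjecture]{The Mean Index Conjecture for Closed Characteristics and its Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We disprove the conjecture of Duan, Liu, Long and Wang that a star-shaped $C^3$-hypersurface in $\R^{2n}$ with finitely many closed characteristics has no closed characteristic of zero mean index. More generally, for any finite $r$ and all $n\geq 20r+4$, we show that any finite list of actions and mean indices can be added to those of a typical ellipsoid by a deformation of class $C^r$ which creates no other closed orbits. The proof rests on inserting a degenerate equilibrium into a Diophantine linear Hamiltonian flow and cancelling its effect on the passing trajectories, one scale at a time, by symplectic shears with explicit generating functions.
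\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to show that a star-shaped hypersurface with finitely many closed characteristics can carry a closed characteristic of zero mean index. This gives a negative answer to a conjecture of Duan, Liu, Long and Wang, \cite[Conjecture 1.5]{DLLW}.

The conjecture comes from the multiplicity problem for closed characteristics. In that problem one assumes that there are finitely many prime orbits and compares the indices of their iterates with the homology which these iterates have to generate. An orbit of zero mean index stands in the way of this approach, since all of its iterates have indices in a bounded range. It does not enter the resonance identities of \cite{Vi,LLW}, and it has to be ruled out before the generalized common index jump theorem of \cite{DLLW} can be used. The conjecture, partly motivated by a theorem of Bangert and Klingenberg on closed geodesics, \cite{BK}, says that such orbits do not occur. It was proved in \cite{DLLW} for non-degenerate hypersurfaces in $\R^6$. A symmetric version in $\R^4$ has recently been established in \cite{LLX}, where the general case is recorded as open.

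We prove that in large dimensions finiteness of the number of orbits places no restriction at all on the action and the mean index of an individual orbit. The examples have any prescribed finite smoothness. In particular, they exist in the class $C^3$, for which the conjecture is stated.

Our argument is a direct construction. We reduce the question to creating exactly one periodic orbit, an equilibrium, in a linear Hamiltonian flow on $T^*\T^{n-1}$. This is a Hamiltonian counterpart of the Stepanoff flows, in which an irrational flow on a torus is stopped at one point; see \cite{Ox}. An equilibrium is easy to insert locally, but it twists and delays the trajectories passing by, and recurrence may then close some of them up. The usual remedy is a plug with mirror symmetry; see \cite{Wi} and, in the Hamiltonian setting, \cite{Ci,Gi}. These plugs do not preserve the class of star-shaped hypersurfaces; cf.\ the Reeb traps of \cite{GRZ}. We undo the twist gradually instead. The closer to the equilibrium a bundle of trajectories passes, the thinner it is, and the longer it travels before it returns. Thus there is more and more room for the correction.

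The Hamiltonian is then recovered from an infinite composition of symplectic maps by the contraction principle. Infinite compositions of conjugations go back to Anosov and Katok, \cite{AK,Ka}, and the gain of smoothness with dimension is familiar from Denjoy type examples such as \cite{Mc}.

\section{Main Results}
\label{sec:main}

Equip $\R^{2n}=\C^n$ with the standard symplectic form $\omega$ and define Hamiltonian vector fields by $i_{X_H}\omega=-dH$. Thus $\dot q=\p_pH$ and $\dot p=-\p_qH$ when $\omega=dp\wedge dq$, and the flow of $\pi|Z|^2$ on $\C$ is multiplication by $e^{2\pi it}$.

A \emph{star-shaped hypersurface of class $C^r$}, $r\geq 2$, is a level $\Sigma=\{H=1\}$ of a positive $C^r$-function $H$ on $\C^n\setminus\{0\}$ which is positively homogeneous of degree two. Such a level is compact and transverse to the radial vector field. The restriction of $X_H$ to $\Sigma$ is the Reeb vector field, and its periodic orbits are the \emph{closed characteristics} of $\Sigma$. We count only prime orbits, and identify two orbits when they have the same image.

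The \emph{action} $\A(\gamma)$ of a closed characteristic $\gamma$ is its period. The \emph{mean index} $\hmu(\gamma)$ is the mean index of the linearized flow of $H$ along $\gamma$, viewed as a path in $\operatorname{Sp}(2n)$. Equivalently, it is the limit of the index of the $k$th iterate of $\gamma$ divided by $k$. The Conley--Zehnder, Maslov-type and Viterbo indices all give the same limit.

We will use three standard facts; see \cite{Lo,SZ}. The mean index is invariant under conjugation and additive under direct sums. The path $e^{2\pi i\lambda t}$, $t\in[0,T]$, has mean index $2\lambda T$. Finally, multiplying a path by a loop adds the mean index of the loop.

\begin{Example}[Ellipsoids]
\label{ex:ellipsoid}
For $a\in(0,\infty)^n$, set
$$
H_a=\sum_{i=1}^n a_i\,\pi|Z_i|^2\quad\text{and}\quad\Sigma_a=\{H_a=1\}.
$$
When the ratios $a_i/a_j$, $i\neq j$, are irrational, the closed characteristics of $\Sigma_a$ are the $n$ circles in the coordinate axes. The $i$th circle has action $1/a_i$ and mean index $2(a_1+\ldots+a_n)/a_i$. Hence all mean indices are greater than two for $n\geq 2$, and all orbits have the same ratio $\hmu/\A$.
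\end{Example}

The main result of the paper is

\begin{Theorem}
\label{thm:main}
Let $r\geq 2$ and $n\geq 20r+4$ be integers. Then almost every $a\in(0,\infty)^n$ has the following property. For any finite list of numbers
$$
T_1,\ldots,T_J\in(0,\infty)\quad\text{and}\quad\Delta_1,\ldots,\Delta_J\in\R,
$$
there is a star-shaped hypersurface $\Sigma\subset\R^{2n}$ of class $C^r$ with exactly $n+J$ closed characteristics. These are the $n$ closed characteristics of $\Sigma_a$, near which $\Sigma$ coincides with $\Sigma_a$, and $J$ orbits $\gamma_1,\ldots,\gamma_J$ with
$$
\A(\gamma_j)=T_j\quad\text{and}\quad\hmu(\gamma_j)=\Delta_j.
$$
Moreover, $\Sigma$ can be taken arbitrarily $C^0$-close to $\Sigma_a$.
\end{Theorem}

Conjecture 1.5 of \cite{DLLW} asserts that if a compact star-shaped hypersurface of class $C^3$ in $\R^{2n}$ has finitely many closed characteristics, then none of them has zero mean index. Setting $r=3$, $J=1$ and $\Delta_1=0$, we obtain

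\begin{Corollary}
\label{cor:zero}
For every $n\geq 64$, there is a star-shaped hypersurface of class $C^3$ in $\R^{2n}$ with finitely many closed characteristics, one of which has zero mean index. Hence \cite[Conjecture 1.5]{DLLW} is false. It remains false when $C^3$ is replaced by $C^r$ for any finite $r$.
\end{Corollary}

The theorem should be compared with the recent work of \c Cineli, Ginzburg and G\"urel on Reeb pseudo-rotations, i.e., Reeb flows with finitely many closed orbits, on smooth star-shaped hypersurfaces. They prove that a non-degenerate pseudo-rotation has no orbit of negative mean index, \cite[Thm.\ B]{CGG2}, and that all of its orbits have the same ratio $\hmu/\A$ when it is also dynamically convex, \cite{CGG1}. They conjecture in \cite{CGG2} that every non-degenerate pseudo-rotation is dynamically convex, and observe in \cite{CGG3} that all known pseudo-rotations have the periodic orbit data of an ellipsoid. By Theorem \ref{thm:main}, the picture changes for degenerate flows of finite smoothness. Such a pseudo-rotation can have orbits of negative mean index, and hence need not be dynamically convex. The ratios $\hmu/\A$ of the additional orbits can form any finite set.

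\begin{Remark}
\label{rmk:limits}
Let us spell out what is not proved here. The orbits $\gamma_j$ are degenerate, so the theorem says nothing about the non-degenerate case of the conjecture. The construction does not give $C^\infty$-hypersurfaces, nor does it cover small dimensions. We have made no attempt to optimize the bound $20r+4$.
\end{Remark}

\begin{Remark}
\label{rmk:floquet}
The proof controls more than the mean index. The linearized return map of $\gamma_j$ is the direct sum of the identity on $\R^2$ and $n-2$ planar rotations, whose angles can be chosen freely subject to the one relation \eqref{eq:index} below.
\end{Remark}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

The theorem follows from a statement about linear flows, which we formulate first. Consider $\R^2\times\C^m$ with coordinates $(x,y,z)$, where $z_\alpha=\eta_\alpha+i\xi_\alpha$, and with the symplectic form
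$$
dy\wedge dx+\sum_{\alpha=1}^m d\eta_\alpha\wedge d\xi_\alpha.
$$
Set
$$
\sigma_\alpha=\pi|z_\alpha|^2,\qquad\sigma=(\sigma_1,\ldots,\sigma_m),\qquad s=\sigma_1+\ldots+\sigma_m.
$$
Let $\Gamma$ be a lattice in the space of the variables $(x,\xi)$, and let
$$
M=(\R^2\times\C^m)/\Gamma\cong T^*\T^{m+1}.
$$
We denote by $o\in M$ the image of the origin. The functions $y$ and $\eta$ are defined on $M$, and $X_y=\p_x$.

Given $\Lambda,\nu>0$, we call $\Gamma$ \emph{$(\Lambda,\nu)$-sparse} if for every $\eps\in(0,1]$ the tube
$$
\TT(\eps)=\big\{|x|\leq\Lambda\eps^{-\nu/2},\ y\in\R,\ s\leq\eps\big\}
$$
projects to $M$ injectively. Letting $\eps\to0$, we see that then
\begin{equation}
\label{eq:irrational}
\text{no non-zero vector of $\Gamma$ is parallel to the $x$-axis.}
\end{equation}
In other words, the flow of $y$ has no periodic orbits.

\begin{Proposition}
\label{prop:main}
Let $r\geq2$, $\nu>20r$ and $\lambda\in\R^m$. There exists $\Lambda$ such that for every $(\Lambda,\nu)$-sparse lattice $\Gamma$ there is a $C^r$-function $G$ on $M$ with the following properties:
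\begin{enumerate}
\item[(i)] $|G-y|\leq2$, and $G=y$ outside the compact set $\{|y|\leq1,\ |\eta|\leq1\}$;
\item[(ii)] $o$ is the only critical point of $G$, and the second order Taylor polynomial of $G$ at $o$ is $\lambda\cdot\sigma$;
\item[(iii)] the flow of $G$ has no non-constant periodic orbits.
\end{enumerate}
\end{Proposition}

We prove the proposition in Sections \ref{sec:model}--\ref{sec:aperiodic} and derive the theorem from it in Section \ref{sec:sphere}. The point of the construction is that every level $\{G=E\}$ with $E\neq0$ is carried to $\{y=E\}$ by a symplectomorphism. These symplectomorphisms blow up as $E\to0$, yet the levels fit together into a function of class $C^r$.

Below, $C$ denotes constants which may depend on $r$, $\nu$, $m$, $\lambda$ and on the fixed cut-off functions, but not on $\Lambda$, $\Gamma$ or the index $j$. Derivatives on $M$ are measured in the flat metric.

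\subsection{The local model}
\label{sec:model}

We start with a Hamiltonian that has the required equilibrium.

\begin{Lemma}
\label{lemma:model}
There is a smooth function $G_0(x,y,\sigma)$ on $\R^2\times[0,\infty)^m$ such that
\begin{enumerate}
\item[(a)] $G_0=\lambda\cdot\sigma+y(x^2+y^2+s)$ near the origin, and $G_0(x,0,0)=0$ for all $x$;
\item[(b)] $G_0-y$ is supported in $\{|x|<1,\ |y|<1/2,\ s<1/2\}$;
\item[(c)] $\p_yG_0>0$ everywhere except at the origin.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a smooth function $g$ with $g(y)=y^3$ near $0$, with $g(y)=y$ for $|y|\geq1/4$, and with $g'(y)>0$ for $y\neq0$. Let $\beta$ be a cut-off function supported in $(-1/4,1/4)$ and equal to one on an open interval containing $0$. Set
$$
G_1=g(y)+\beta(y)\big(\lambda\cdot\sigma+y(x^2+s)\big).
$$
For $y$ in that interval, $\p_yG_1=g'(y)+x^2+s$. For all other $y$, the derivative $g'$ is bounded away from zero and $\p_yG_1=g'(y)+O(x^2+s)$. Hence $G_1$ satisfies (c) as long as $x^2+s$ is small. Now take
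$$
G_0=y+\beta_1(x^2+s)(G_1-y),
$$
where $0\leq\beta_1\leq1$ is equal to one near $0$ and has sufficiently small support. Then $\p_yG_0$ is a convex combination of $1$ and $\p_yG_1$, and (a)--(c) follow.
\end{proof}

For fixed $(x,\sigma)$, the map $y\mapsto G_0(x,y,\sigma)$ is an increasing homeomorphism of $\R$. Therefore, the levels of $G_0$ are graphs:
\begin{equation}
\label{eq:graph}
G_0(x,y,\sigma)=E\quad\Longleftrightarrow\quad y=E+u(E,x,\sigma).
\end{equation}
Here $|u|\leq1$, the support of $u$ lies in $\{|E|<1/2,\ |x|<1,\ s<1/2\}$, and $u$ is smooth away from the origin. Set
$$
\kappa=\sqrt{E^2+s^2}.
$$
We claim that
\begin{equation}
\label{eq:u}
\|D^ku\|\leq C\kappa^{-(2k-1)}\quad\text{for }1\leq k\leq r+1.
\end{equation}
Indeed, near the origin $\p_yG_0=x^2+3y^2+s$, so that both $s$ and $|G_0|$ are bounded by $C\p_yG_0$. By (c) and compactness, we have $\p_yG_0\geq\kappa/C$ at all points of the graphs \eqref{eq:graph} lying over the support of $u$. By implicit differentiation, a derivative of $u$ of order $k$ is a polynomial in the derivatives of $G_0$ divided by $(\p_yG_0)^{2k-1}$. This gives \eqref{eq:u}.

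\subsection{The shears}
\label{sec:shears}

From now on, $\Lambda\geq4$ and $\Gamma$ is $(\Lambda,\nu)$-sparse. For $j\geq0$, set
$$
\eps_j=2^{-2^j},\qquad L_j=\Lambda\eps_j^{-\nu/2},\qquad\TT_j=\TT(\eps_j).
$$
Thus $\eps_{j+1}=\eps_j^2$ and $\eps_1\cdots\eps_j\geq\eps_{j+1}$. We regard $\TT_j$ as a subset of $M$. Each tube has its own coordinates $(x,y,z)$, and distant parts of different tubes may overlap in $M$. However, the box
$$
Q_j=\{|x|\leq2,\ y\in\R,\ s\leq\eps_j\}
$$
lies in every tube $\TT_i$ with $i\leq j$, and the coordinates of these tubes agree on it. The boxes $Q_j$ are closed and nested, and their intersection is the strip
$$
\Pi=\{|x|\leq2,\ y\in\R,\ z=0\}.
$$
Using the coordinates on $Q_0$, we view $G_0$ as a smooth function on $M$, equal to $y$ outside $Q_0$. Likewise, $u$ becomes a function on $\R\times M$, equal to zero outside $\R\times Q_0$. The equivalence \eqref{eq:graph} then holds on all of $M$.

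We split $u$ according to the size of $\kappa$. Fix a smooth function $\chi$ equal to one on $[0,1/4]$ and to zero on $[1/2,\infty)$. Put $\chi_0=1$ and $\chi_j=\chi(\kappa/\eps_j)$ for $j\geq1$, and let
$$
u_j=(\chi_j-\chi_{j+1})u.
$$
The function $u_j$ is smooth, is supported in $\{|E|<\eps_j,\ |x|<1,\ s<\eps_j\}$, and vanishes for $\kappa\leq\eps_{j+1}/4$. Furthermore,
\begin{equation}
\label{eq:telescope}
u_0+\ldots+u_{j-1}=(1-\chi_j)u.
\end{equation}

Next, we compensate $u_j$ by a term spread over the far end of the tube $\TT_j$. Fix a smooth function $b$ supported in $(1/2,1)$ with $\int b=1$, and set
\begin{align*}
c_j(E,x,\sigma)&=\frac1{L_j}\,b\Big(\frac x{L_j}\Big)\int_{-1}^1u_j(E,x',\sigma)\,dx',\\
S_j(E,x,\sigma)&=\int_{-\infty}^x(u_j-c_j)(E,x',\sigma)\,dx'.
\end{align*}
The functions $u_j$ and $c_j$ have the same integral in $x$. Hence $S_j$, as well as $c_j$, is supported in $\{|E|<\eps_j,\ |x|<L_j,\ s<\eps_j\}$. Extending by zero from $\R\times\TT_j$, we obtain smooth functions on $\R\times M$. Note that $c_j$ vanishes on a neighborhood of $\R\times Q_j$, since $L_j/2>2$. By \eqref{eq:u} and the Leibniz rule,
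\begin{align}
\|D^kS_j\|&\leq C\eps_{j+1}^{-(2k-1)}&&\text{for }1\leq k\leq r+1,\label{eq:S}\\
\|D^kc_j\|&\leq CL_j^{-1}\eps_{j+1}^{-2k}&&\text{for }0\leq k\leq r.\label{eq:c}
\end{align}
These bounds hold whether we differentiate in $(E,x,\sigma)$ or in $(E,x,z)$, because $z$ is bounded on the tube. The small factor $L_j^{-1}$ is present in \eqref{eq:c} but not in \eqref{eq:S}.

For each $E\in\R$, let $\Phi_j^E\colon M\to M$ be the time-one map of the Hamiltonian $S_j(E,\cdot)$. It is the identity outside $\TT_j$, and on $\TT_j$ it is the shear
\begin{equation}
\label{eq:shear}
x\mapsto x,\qquad y\mapsto y-u_j+c_j,\qquad z_\alpha\mapsto\exp\big(2\pi i\,\p_{\sigma_\alpha}S_j\big)z_\alpha.
\end{equation}
In particular, it preserves $\TT_j$ and the functions $x$ and $\sigma$ on $\TT_j$. Define symplectomorphisms of $M$ by
$$
\Psi_0^E=\mathrm{id},\qquad\Psi_{j+1}^E=\Phi_j^E\circ\Psi_j^E.
$$
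We write $\Phi_j$ and $\Psi_j$ for the corresponding maps of $\R\times M$, preserving $E$.

\begin{Lemma}
\label{lemma:shears}
For every $j\geq0$, we have
\begin{equation}
\label{eq:identity}
y\circ\Psi_j=y-(1-\chi_j)u+\sum_{i<j}c_i\circ\Psi_i
\end{equation}
and
\begin{equation}
\label{eq:DPsi}
\|D\Psi_j\|\leq C^j\eps_j^{-6}.
\end{equation}
The series
$$
R_j=\sum_{i\geq j}c_i\circ\Psi_i
$$
converges in $C^r(\R\times M)$, and
\begin{equation}
\label{eq:tail}
\|R_j\|_{C^k}\leq\Lambda^{-1}C^{j+1}\eps_j^{\nu/2-10k}\quad\text{for }0\leq k\leq r.
\end{equation}
The function $R=R_0$ vanishes along $\R\times\Pi$ together with its derivatives of order at most $r$. It also vanishes when $|E|\geq1/2$ and when $|\eta|\geq1$.
\end{Lemma}

\begin{proof}
Let $i<j$. The support of $u_j$ lies in $\R\times Q_j\subset\R\times\TT_i$, and in the coordinates of $\TT_i$ the function $u_j$ depends only on $(E,x,\sigma)$. Hence $u_j\circ\Phi_i=u_j$, and so $u_j\circ\Psi_j=u_j$. Now \eqref{eq:shear} gives
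$$
y\circ\Psi_{j+1}=y\circ\Psi_j-u_j+c_j\circ\Psi_j.
$$
Together with \eqref{eq:telescope}, this proves \eqref{eq:identity}.

To obtain the estimates, we use the following consequence of the Fa\`a di Bruno formula. Suppose that $\|D^kf\|\leq A\,B_1^k$ and $\|D^kg\|\leq B_2^k$ for $1\leq k\leq r$, where $B_1\geq1$. Then
\begin{equation}
\label{eq:faa}
\|D^k(f\circ g)\|\leq A\,(rB_1B_2)^k\quad\text{for }1\leq k\leq r.
\end{equation}
Indeed, the formula has one term for each partition of a set of $k$ elements. There are at most $r^k$ partitions, and each term is bounded by $A(B_1B_2)^k$.

By \eqref{eq:S}, the derivatives of order $k$, $1\leq k\leq r$, of $\p_xS_j$ and $\p_{\sigma_\alpha}S_j$ are bounded by $C\eps_{j+1}^{-(2k+1)}\leq C\eps_{j+1}^{-3k}$. Thus, by \eqref{eq:shear} and \eqref{eq:faa},
$$
\|D^k\Phi_j\|\leq\big(C\eps_{j+1}^{-3}\big)^k.
$$
Applying \eqref{eq:faa} repeatedly, we obtain
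$$
\|D^k\Psi_j\|\leq\big(C^j(\eps_1\cdots\eps_j)^{-3}\big)^k\leq\big(C^j\eps_{j+1}^{-3}\big)^k\quad\text{for }1\leq k\leq r.
$$
The case $k=1$ is \eqref{eq:DPsi}. Combining the last bound with \eqref{eq:c}, again by means of \eqref{eq:faa}, we find that
$$
\|c_j\circ\Psi_j\|_{C^k}\leq C^{j+1}L_j^{-1}\eps_{j+1}^{-5k}=\Lambda^{-1}C^{j+1}\eps_j^{\nu/2-10k}\quad\text{for }0\leq k\leq r.
$$
The exponent is positive, for $\nu>20r$. Since $\eps_{j+l}\leq2^{1-2^l}\eps_j$, the series converges in $C^r$ and satisfies \eqref{eq:tail}.

Finally, every map $\Phi_i$ preserves $\R\times\Pi$, and $c_j$ vanishes near this set. Hence each term $c_j\circ\Psi_j$ vanishes on a neighborhood of $\R\times\Pi$. By convergence in $C^r$, the $r$-jet of $R$ is zero along this set. When $|E|\geq1/2$, all $c_j$ vanish. A point with $|\eta|\geq1$ lies in none of the tubes, so it is fixed by all $\Phi_i^E$ and all $c_j$ vanish at it.
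\end{proof}

\subsection{The Hamiltonian}
\label{sec:hamiltonian}

In view of \eqref{eq:identity}, we want the level $\{G=E\}$ to be given by the equation $y-u+R=E$. Since $u$ is singular, we do not solve this equation for $E$ directly. We first rewrite it, using \eqref{eq:graph}, as a fixed point problem.

For $v\in M$, denote by $v+te_y$ the point obtained by adding $t$ to the $y$-coordinate of $v$. By \eqref{eq:tail}, we can fix $\Lambda$, independently of $\Gamma$, so large that
\begin{equation}
\label{eq:small}
|\p_yR|\leq\frac12\quad\text{and}\quad\sup|\p_yG_0|\cdot\sup|\p_ER|\leq\frac12.
\end{equation}
Then, for every $v\in M$, the map
$$
E\mapsto G_0\big(v+R(E,v)e_y\big)
$$
is a contraction of $\R$. We define $G(v)$ to be its fixed point. By the implicit function theorem, $G$ is of class $C^r$. Since $u$ is independent of $y$, \eqref{eq:graph} shows that
\begin{equation}
\label{eq:level}
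G(v)=E\quad\Longleftrightarrow\quad y(v)-u(E,v)+R(E,v)=E.
\end{equation}

Let us verify (i) and (ii). By Lemma \ref{lemma:shears}, the function $v\mapsto R(G(v),v)$ has zero $r$-jet along $\Pi$. Therefore,
\begin{equation}
\label{eq:jet}
\text{$G$ and $G_0$ have the same $r$-jet along $\Pi$.}
\end{equation}
In particular, $o$ is a critical point of $G$ with the required Taylor polynomial. Differentiating the fixed point equation, we have
$$
\p_yG=\frac{\p_yG_0\cdot(1+\p_yR)}{1-\p_yG_0\cdot\p_ER},
$$
where $\p_yG_0$ is evaluated at $v+Re_y$. By \eqref{eq:small} and Lemma \ref{lemma:model}(c), this expression is positive unless $v+Re_y=o$. In the latter case $v\in\Pi$, hence $R=0$ and $v=o$. This proves (ii).

When $|y|\geq1$ or $|\eta|\geq1$, the fixed point is $E=y$. Since $G$ is increasing in $y$, we also have $|G|\leq1$ for $|y|\leq1$. This proves (i).

\subsection{Absence of periodic orbits}
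\label{sec:aperiodic}

It remains to prove (iii). Assume that $\gamma$ is a non-constant periodic orbit of $G$, lying on the level $\{G=E\}$. Then $\gamma$ avoids $o$, and it is a closed characteristic of the regular part of this level.

Suppose first that $E\neq0$. Choose $j\geq1$ with $\eps_j<|E|$. For this value of $E$, we have $\chi_j=0$ and $c_i=0$ for all $i\geq j$. By \eqref{eq:identity} and \eqref{eq:level},
$$
\{G=E\}=\big(\Psi_j^E\big)^{-1}\big(\{y=E\}\big).
$$
Since $\Psi_j^E$ is a symplectomorphism, it takes $\gamma$ to a closed characteristic of $\{y=E\}$. This is impossible by \eqref{eq:irrational}.

Suppose now that $E=0$. In the rest of this section, all functions and maps depending on $E$ are evaluated at $E=0$.

We claim that $\gamma$ does not meet $\Pi$. By \eqref{eq:jet} and Lemma \ref{lemma:model}, the zero level of $G$ intersects $\Pi$ in the segment $\{|x|\leq2,\ y=0,\ z=0\}$. Along this segment,
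$$
X_G=X_{G_0}=\p_yG_0(x,0,0)\,\p_x,
$$
and the coefficient is positive for $x\neq0$. Thus every point of the segment tends to $o$ in forward or in backward time, and cannot lie on $\gamma$. This proves the claim. By compactness, $\gamma$ is disjoint from $Q_j$ for all large $j$.

On $M\setminus\Pi$, the function
$$
F=y-u+R
$$
is of class $C^r$, and $\p_yF\geq1/2$. By \eqref{eq:level}, it has the same zero set there as $G$. Hence we can parametrize $\gamma$ as a periodic orbit of $X_F$, of some period $T>0$.

Outside $Q_j$, we have $\chi_ju=0$. Therefore, for all large $j$, identity \eqref{eq:identity} gives
$$
F=y\circ\Psi_j+R_j\quad\text{near }\gamma.
$$
Since $\Psi_j$ is symplectic, the $T$-periodic curve $\Psi_j\circ\gamma$ satisfies
$$
\frac d{dt}(\Psi_j\circ\gamma)=\p_x+D\Psi_j\big(X_{R_j}\big).
$$
By \eqref{eq:DPsi} and \eqref{eq:tail}, the last term has norm at most $C^{j+1}\eps_j^{\nu/2-16}$. This bound tends to zero, because $\nu/2>10r\geq20$.

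Lift the closed curve $\Psi_j\circ\gamma$ to $\R^2\times\C^m$. The end-points of the lift differ by a vector of $\Gamma$, and these vectors converge to $T\p_x$ as $j\to\infty$. Since $\Gamma$ is closed, it contains $T\p_x$. This contradicts \eqref{eq:irrational} and completes the proof of Proposition~\ref{prop:main}.

\subsection{From linear flows to hypersurfaces}
\label{sec:sphere}

Set
$$
d=n-1,\qquad m=n-2,\qquad\nu=n-3.
$$
Then $\nu>20r$. Let us call $w\in\R^d\setminus\{0\}$ \emph{Diophantine} if there is $c>0$ such that
\begin{equation}
\label{eq:dioph}
\dist(\mathbf k,\R w)\geq c\,|\mathbf k|^{-1/\nu}\quad\text{for all }\mathbf k\in\Z^d\setminus\{0\}.
\end{equation}
Almost every $w$ is Diophantine. Indeed, the unit vectors $w$ with $\dist(\mathbf k,\R w)<|\mathbf k|^{-1/\nu}$ form a set of measure $O\big(|\mathbf k|^{-(d-1)(1+1/\nu)}\big)$. Since $\nu<d-1$, these measures are summable over $\mathbf k$. By the Borel--Cantelli lemma, almost every direction lies in only finitely many of these sets, and almost every direction is irrational.

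For an integer $\ell\geq1$, put
$$
w(\ell)=(a_1+\ell a_n,\ a_2,\ \ldots,\ a_d).
$$
We require all ratios $a_i/a_j$, $i\neq j$, to be irrational and all vectors $w(\ell)$ to be Diophantine. This holds for almost every $a$. Given the list in the theorem, fix $\ell>a_1\max_jT_j$ and write $w=w(\ell)$.

On $(\C\setminus\{0\})^n$, we have the action--angle coordinates $Z_i=\sqrt{I_i/\pi}\,e^{2\pi\sqrt{-1}\,\theta_i}$. Make the unimodular change of variables
\begin{gather*}
N=\ell I_1-I_n,\qquad P=(I_1,\ldots,I_d),\\
\tau=-\theta_n,\qquad q=(\theta_1+\ell\theta_n,\ \theta_2,\ \ldots,\ \theta_d).
\end{gather*}
It is symplectic, since $\sum I_i\,d\theta_i=N\,d\tau+P\cdot dq$. On the cone where $N>0$, set $p=P/N$. The point $p$ ranges over the open set
$$
\Omega=\{p\in\R^d\mid p_1>1/\ell\text{ and }p_2,\ldots,p_d>0\},
$$
and
$$
H_a=Nh_0(p),\quad\text{where }h_0(p)=w\cdot p-a_n.
$$
The function $h_0$ maps $\Omega$ onto $(a_1/\ell,\infty)$.

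Let $h$ be a positive $C^r$-function on $\T^d\times\Omega$ which is equal to $h_0$ outside a compact set. Then $H=Nh(q,P/N)$, extended by $H_a$ to the rest of $\C^n\setminus\{0\}$, defines a star-shaped hypersurface $\Sigma$ of class $C^r$. It coincides with $\Sigma_a$ near the coordinate axes. On the cone, the equations of motion are
\begin{equation}
\label{eq:motion}
\dot q=\p_ph,\qquad\dot p=-\p_qh,\qquad\dot N=0,\qquad\dot\tau=h-p\cdot\p_ph.
\end{equation}
Thus the flow of $H$ projects to the flow of $h$.

\medskip
\emph{The choice of $h$.} We treat the case $J=1$ first, and write $T=T_1$ and $\Delta=\Delta_1$. Pick $p^*\in\Omega$ with $h_0(p^*)=1/T$, and pick $\lambda\in\R^m$ with
\begin{equation}
\label{eq:index}
2(\ell-1)+2T\sum_{\alpha=1}^m\lambda_\alpha=\Delta.
\end{equation}
Let $\Lambda$ be given by Proposition \ref{prop:main}. Fix an orthonormal basis $e_1,\ldots,e_m$ of $w^\perp$. For $0<\delta\leq1$, introduce coordinates $(x,y,\xi,\eta)$ by
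$$
q=xw+\delta\sum_\alpha\xi_\alpha e_\alpha,\qquad p=p^*+\delta^2y\,\frac w{|w|^2}+\delta\sum_\alpha\eta_\alpha e_\alpha.
$$
They identify $\T^d\times\R^d$ with $M$, where $\Gamma$ corresponds to $\Z^d$. Moreover,
\begin{equation}
\label{eq:scaling}
dp\wedge dq=\delta^2\Big(dy\wedge dx+\sum_\alpha d\eta_\alpha\wedge d\xi_\alpha\Big)\quad\text{and}\quad h_0=\frac1T+\delta^2y.
\end{equation}

The lattice $\Gamma$ is $(\Lambda,\nu)$-sparse when $\delta$ is small. To see this, assume that two points of $\TT(\eps)$ differ by a non-zero vector $\mathbf k\in\Z^d$. Then
$$
\dist(\mathbf k,\R w)\leq2\delta\sqrt\eps\quad\text{and}\quad|\mathbf k|\leq(2\Lambda|w|+2)\,\eps^{-\nu/2}.
$$
By \eqref{eq:dioph}, the first inequality implies that $|\mathbf k|\geq(c/2\delta)^\nu\eps^{-\nu/2}$. This contradicts the second one as soon as $(c/2\delta)^\nu>2\Lambda|w|+2$, and the latter condition does not involve $\eps$.

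Let $G$ be the function from Proposition \ref{prop:main}, and set
$$
h=\frac1T+\delta^2G.
$$
By (i), we have $|h-h_0|\leq2\delta^2$, and $h=h_0$ outside $\T^d\times B$, where $B$ is a closed ball of radius $O(\delta)$ centered at $p^*$. For small $\delta$, the ball $B$ lies in $\Omega$, the function $h$ is positive, and $\Sigma$ is as $C^0$-close to $\Sigma_a$ as we wish. By \eqref{eq:scaling}, the flow of $h$ is the flow of $G$.

\medskip
\emph{The closed characteristics.} The complement of the cone over $\T^d\times B$ is open and invariant under the flow of $H_a$, and $H=H_a$ on it. Hence the closed characteristics of $\Sigma$ which meet this complement are the $n$ circles of Example \ref{ex:ellipsoid}.

By \eqref{eq:motion}, any other closed characteristic projects to a periodic orbit of $h$, possibly constant. By (ii) and (iii), this orbit is the point $o$, given by $q=0$ and $p=p^*$. The part of $\Sigma$ lying over $o$ is the single circle
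$$
\gamma=\{N=T,\ q=0,\ p=p^*,\ \tau\in\R/\Z\}.
$$
On this circle $\dot\tau=1/T$. Thus $\gamma$ is the only additional closed characteristic, and $\A(\gamma)=T$.

\medskip
\emph{The mean index.} The flow of $H$ commutes with dilations. Hence we may compute the linearized flow along the dilate of $\gamma$ on which $N=1$. Write
$$
H=\frac NT+H',\quad\text{where }H'=N\Big(h-\frac1T\Big).
$$
The two summands Poisson commute, and every point of the orbit is a critical point of $H'$. Therefore, the linearized flow of $H$ along the orbit is the product of the flow of the quadratic Hamiltonian $N/T$ and the linearized flow of $H'$ at the initial point.

Since $N=\ell\pi|Z_1|^2-\pi|Z_n|^2$, the first factor, over the time interval $[0,T]$, is a loop of mean index $2(\ell-1)$. To find the second factor, we use the local Darboux coordinates
$$
\big(N,\ \tau+p^*\cdot q\big)\quad\text{and}\quad\big(P',\ q\big),\quad\text{where }P'=P-Np^*.
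$$
In these coordinates, $H'=N\big(h(q,p^*+P'/N)-1/T\big)$. At a point with $N=1$, $P'=0$ and $q=0$, its Hessian involves only $(P',q)$ and is equal to the Hessian of $h$ at $o$. By (ii) and \eqref{eq:scaling}, the second factor is symplectically conjugate to the direct sum of the identity on $\R^4$ and the rotations $e^{2\pi i\lambda_\alpha t}$, $\alpha=1,\ldots,m$. Its mean index over $[0,T]$ is $2T\sum\lambda_\alpha$. By \eqref{eq:index}, we conclude that $\hmu(\gamma)=\Delta$.

\medskip
For general $J$, choose distinct points $p_j^*\in\Omega$ with $h_0(p_j^*)=1/T_j$, and modify $h_0$ as above over pairwise disjoint balls $B_j$ centered at these points. Each of the sets $\T^d\times B_j$ is invariant, and so the modifications do not interact. The $j$th modification contributes exactly one closed characteristic, with action $T_j$ and mean index $\Delta_j$. The theorem is proved.

\begin{thebibliography}{DLLW}

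\bibitem[AK]{AK}
D.V. Anosov, A.B. Katok,
New examples in smooth ergodic theory. Ergodic diffeomorphisms,
\emph{Trudy Moskov.\ Mat.\ Ob\v s\v c.}, \textbf{23} (1970), 3--36.

\bibitem[BK]{BK}
V. Bangert, W. Klingenberg,
Homology generated by iterated closed geodesics,
\emph{Topology}, \textbf{22} (1983), 379--388.

\bibitem[Ci]{Ci}
K. Cieliebak,
Symplectic boundaries: creating and destroying closed characteristics,
\emph{Geom.\ Funct.\ Anal.}, \textbf{7} (1997), 269--321.

\bibitem[CGG1]{CGG1}
E. \c Cineli, V.L. Ginzburg, B.Z. G\"urel,
Closed orbits of dynamically convex Reeb flows: towards HZ- and multiplicity conjectures,
Preprint 2024, arXiv:2410.13093.

\bibitem[CGG2]{CGG2}
E. \c Cineli, V.L. Ginzburg, B.Z. G\"urel,
Filtered symplectic homology and closed Reeb orbits,
Preprint 2026, arXiv:2606.13372.

\bibitem[CGG3]{CGG3}
E. \c Cineli, V.L. Ginzburg, B.Z. G\"urel,
On the Hofer--Zehnder conjecture for Reeb flows without symmetry,
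Preprint 2026, arXiv:2611.17542.

\bibitem[DLLW]{DLLW}
H. Duan, H. Liu, Y. Long, W. Wang,
Generalized common index jump theorem with applications to closed characteristics on star-shaped hypersurfaces and beyond,
\emph{J. Funct.\ Anal.}, \textbf{286} (2024); arXiv:2205.07082.

\bibitem[GRZ]{GRZ}
H. Geiges, N. R\"ottgen, K. Zehmisch,
Trapped Reeb orbits do not imply periodic ones,
\emph{Invent.\ Math.}, \textbf{198} (2014), 211--217.

\bibitem[Gi]{Gi}
V.L. Ginzburg,
Hamiltonian dynamical systems without periodic orbits,
in \emph{Northern California Symplectic Geometry Seminar}, Amer.\ Math.\ Soc., Providence, RI, 1999; arXiv:math/9811014.

\bibitem[Ka]{Ka}
A.B. Katok,
Ergodic perturbations of degenerate integrable Hamiltonian systems,
\emph{Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.}, \textbf{37} (1973), 539--576.

\bibitem[LLX]{LLX}
Z. Li, H. Liu, Z. Xu,
Nonvanishing of mean indices and stability of symmetric closed characteristics on symmetric star-shaped hypersurfaces in $\R^4$,
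Preprint 2026, arXiv:2611.29530.

\bibitem[LLW]{LLW}
H. Liu, Y. Long, W. Wang,
Resonance identities for closed characteristics on compact star-shaped hypersurfaces in $\R^{2n}$,
\emph{J. Funct.\ Anal.}, \textbf{266} (2014), 5598--5638.

\bibitem[Lo]{Lo}
Y. Long,
\emph{Index Theory for Symplectic Paths with Applications},
Birkh\"auser, Basel, 2002.

\bibitem[Mc]{Mc}
P.D. McSwiggen,
Diffeomorphisms of the $k$-torus with wandering domains,
\emph{Ergodic Theory Dynam.\ Systems}, \textbf{15} (1995), 1189--1205.

\bibitem[Ox]{Ox}
J.C. Oxtoby,
Stepanoff flows on the torus,
\emph{Proc.\ Amer.\ Math.\ Soc.}, \textbf{4} (1953), 982--987.

\bibitem[SZ]{SZ}
D. Salamon, E. Zehnder,
Morse theory for periodic solutions of Hamiltonian systems and the Maslov index,
\emph{Comm.\ Pure Appl.\ Math.}, \textbf{45} (1992), 1303--1360.

\bibitem[Vi]{Vi}
C. Viterbo,
Equivariant Morse theory for starshaped Hamiltonian systems,
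\emph{Trans.\ Amer.\ Math.\ Soc.}, \textbf{311} (1989), 621--655.

\bibitem[Wi]{Wi}
F.W. Wilson,
On the minimal sets of non-singular vector fields,
\emph{Ann.\ of Math.}, \textbf{84} (1966), 529--536.

\end{thebibliography}

\end{document}
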